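\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{thmx}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Homeop}{Homeo^+}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[The Tits alternative for pseudo-fibered groups]{A short proof of the Tits alternative \\ for pseudo-fibered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Baik and Samperton proved that a subgroup of a torsion-free pseudo-fibered group is virtually abelian unless it contains a non-abelian free group. We give a short proof which starts from the definitions. It needs no classification of elements, and uses neither H\"older's theorem nor Solodov's. It allows torsion, and it improves ``virtually abelian'' to ``virtually cyclic''. The same argument shows that every pseudo-fibered group, purely hyperbolic or not, acts on the 2-sphere as a convergence group.

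\smallskip
\noindent \textbf{MSC classes:} 20F65, 37C85, 37E10, 57M60.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By work of Thurston \cite{Thurston97} and Calegari--Dunfield \cite{CalDun03}, many 3-manifold groups act on the circle with invariant laminations. The model case is the mapping torus of a pseudo-Anosov homeomorphism of a closed surface, whose fundamental group preserves the stable and unstable laminations. Baik \cite{Baik15} began the study of groups which preserve such a pair when no manifold is given. Alonso, Baik and Samperton \cite{ABS} named them \emph{pseudo-fibered} and proved a Tits alternative for the torsion-free ones. The purpose of this paper is to give a simpler proof of that theorem.

Throughout, $\Lambda_1$ and $\Lambda_2$ are very full, loose laminations of $S^1$ with distinct endpoints (see Section \ref{sec:prelim}), and
\[
\Gamma=\{g\in\Homeop(S^1) : g\Lambda_1=\Lambda_1 \text{ and } g\Lambda_2=\Lambda_2\}.
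\]
A pseudo-fibered group in the sense of \cite{ABS} is a finitely generated discrete subgroup of such a $\Gamma$ whose nontrivial elements have at most countably many fixed points. We will need none of these additional conditions. The main result, proved in Section \ref{sec:Tits}, is the following.

\begin{thmx}\label{thm:tits}
Every subgroup of $\Gamma$ is virtually cyclic or contains a free group of rank two.
\end{thmx}

This contains the Tits alternative of \cite{ABS}, as well as the stronger form which is left open in Section 4.3 of that paper. On the way we recover its theorem on the sets $\Per_g\subset S^1$ of periodic points.

\begin{thmx}\label{thm:periodic}
If two elements $g,h\in\Gamma$ of infinite order have a common periodic point, then $g^m=h^n$ for some nonzero integers $m,n$. In particular, $\Per_g=\Per_h$.
\end{thmx}

The proofs rest on two observations. First, if a pointwise limit of elements of $\Gamma$ collapses one arc, then it sends all but finitely many points of the circle into a single leaf, gap or point (Lemma \ref{lem:collapse}). Second, as one approaches a point $p$ of the circle, one passes leaves of $\Lambda_1$ and leaves of $\Lambda_2$ in alternating blocks. The stabilizer of $p$ shifts the sequence of blocks, and this embeds it in $\ZZ$ (Proposition \ref{prop:cyclic}).

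Collapsing the leaves and gaps of both laminations turns $S^1$ into a 2-sphere, as in the work of Cannon and Thurston \cite{CannonThurston}. In Section \ref{sec:sphere} we read off one more consequence of the proof.

\begin{thmx}\label{thm:sphere}
The induced action of $\Gamma$ on $S^2$ is a faithful convergence group action.
\end{thmx}

The convergence property is proved in \cite{ABS}, by a separate argument, for purely hyperbolic pseudo-fibered groups. It is also known for actions which come from a 3-manifold: see Fenley \cite{Fenley12} for pseudo-Anosov flows without perfect fits, and Manning--Schleimer--Segerman \cite{MSS} for veering triangulations.

The closest work since \cite{ABS} is that of Baik--Kim \cite{BaikKim} and Baik--Jung--Kim \cite{BJK}. The first paper studies pseudo-fibered groups under weaker hypotheses. The second classifies the automorphisms of a more general kind of pair of laminations. For veering pairs it also determines the gap stabilizers and the subgroups with an infinite cyclic normal subgroup, and these results overlap with the conclusion of Proposition \ref{prop:cyclic}. We use no result from these papers, nor from \cite{ABS} or \cite{Baik15}. In Section \ref{subsec:remarks} we compare the proofs and credit the ideas that we have borrowed.

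\section{Preliminaries}\label{sec:prelim}

Let $\DD$ be the closed unit disk, with boundary $S^1$. We use the Klein model, so a pair of distinct points $x,y\in S^1$ is drawn as the closed Euclidean chord $xy$. A \emph{lamination} is a closed subset of the space of unordered pairs of distinct points of $S^1$ whose chords are pairwise disjoint in the open disk. These chords are the \emph{leaves}, and their ends are the \emph{endpoints} of the lamination. A \emph{gap} is the closure of a component of the complement of the leaves in the open disk.

\begin{defn}
A lamination is
\begin{itemize}
\item \textbf{very full} if every gap is a convex polygon bounded by finitely many leaves, and
\item \textbf{loose} if any two leaves with a common endpoint are sides of one gap.
\end{itemize}
Two laminations have \textbf{distinct endpoints} if no point of $S^1$ is an endpoint of both.
\end{defn}

A \emph{cell} of $\Lambda_i$ is a gap, a leaf which is not a side of a gap, or a point of $S^1$ which is not an endpoint of $\Lambda_i$. For $x,y\in\DD$, write $x\sim_i y$ if $x$ and $y$ lie in a common cell of $\Lambda_i$.

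\begin{lem}\label{lem:cells}
The cells of $\Lambda_i$ partition $\DD$. The equivalence relation $\sim_i$ is closed in $\DD\times\DD$, and its restriction to $S^1$ is $\Gamma$-invariant.
\end{lem}

\begin{proof}
The cells cover $\DD$. Since leaves do not cross, two cells which meet have a common point $p\in S^1$. At most two leaves end at $p$, since of three such leaves the outer two could not be sides of one gap. If two leaves end at $p$, they are adjacent sides of a gap, and this is the only cell containing $p$. Otherwise $p$ is not a vertex of a gap, and again it lies in only one cell. So the cells are disjoint.

Two distinct points $x,y$ of $\DD$ lie in a common cell if and only if they are not strictly on opposite sides of any leaf. Indeed, no leaf cuts through a cell. Conversely, if the open segment from $x$ to $y$ crosses no leaf transversally, then it lies in a leaf or in a gap. This criterion is a closed condition on $(x,y)$, and on $S^1$ it is $\Gamma$-invariant.
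\end{proof}

For $x,y\in S^1$, write $x\sim y$ if $x\sim_1y$ or $x\sim_2y$. Since the laminations have distinct endpoints, every point of $S^1$ is by itself a cell of at least one of them. Hence
\begin{center}
\emph{$\sim$ is a closed, $\Gamma$-invariant equivalence relation on $S^1$ with finite classes.}
\end{center}
The word \emph{class} will always refer to this relation.

The next lemma is a one-sided version of Baik's Rainbow Lemma \cite[Theorem 5.3]{Baik15}.

\begin{lem}\label{lem:rainbow}
Let $p\in S^1$, and let $I$ be an open arc with ends $p\neq r$ such that $I\cup\{r\}$ misses the class of $p$.
\begin{itemize}
\item[(1)] Each $\Lambda_i$ has leaves $x_ny_n$ with $x_n\in I$, $y_n\notin\overline I$ and $x_n\to p$.
\item[(2)] If $p$ is not an endpoint of $\Lambda_i$, then also $y_n\to p$.
\end{itemize}
In particular, the endpoints of each $\Lambda_i$ are dense, and every $p\in S^1$ is approached from opposite sides by points $x_n\sim y_n$ different from $p$.
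\end{lem}

\begin{proof}
The chord $pr$ is not a leaf. If an open segment of it ending at $p$ missed the leaves of $\Lambda_i$, it would lie in the interior of a gap with vertex $p$. One of the two sides of that gap at $p$ would end in $I$, contrary to the hypothesis. So there are leaves $x_ny_n$ of $\Lambda_i$, with $x_n\in I$ and $y_n\notin\overline I$, which cross $pr$ at points tending to $p$. Since $\sim_i$ is closed, every accumulation point of $(x_n)$ or $(y_n)$ lies in the cell of $\Lambda_i$ containing $p$. This gives (1) and (2). The last sentence follows because every $p$ has such an arc $I$, and (2) applies for at least one $i$.
\end{proof}

\begin{lem}\label{lem:gap}
The lamination $\Lambda_1$ has a gap.
\end{lem}

\begin{proof}
Otherwise its leaves are cells and cover the open disk. Take a chord which is not a leaf, and let $I$ be one of the arcs it cuts off. Send each interior point of the chord to the end in $I$ of the leaf through that point. By Lemma \ref{lem:cells} this map is injective and continuous. Its image is an arc of endpoints of $\Lambda_1$, which is impossible because the endpoints of $\Lambda_2$ are dense.
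\end{proof}

The only outside result used for Theorem \ref{thm:tits} is Helly's selection theorem \cite[Chapter VIII]{Natanson}: a uniformly bounded sequence of nondecreasing functions on $[0,1]$ has a pointwise convergent subsequence. Applied to lifts, it shows that every sequence in $\Homeop(S^1)$ has a subsequence which converges pointwise to a map $S^1\to S^1$. The limit need not be continuous.

\section{Point stabilizers and the Tits alternative}\label{sec:Tits}

\subsection{Proof of Theorem \ref{thm:periodic}}\label{subsec:periodic}

We begin with the first of the two observations from the introduction.

\begin{lem}\label{lem:collapse}
Suppose that $g_n\in\Gamma$ converge pointwise to a map $f$ which is not injective. Then there is a class $Q$ such that $f(x)\in Q$ for all but finitely many $x\in S^1$.
\end{lem}

\begin{proof}
The fibers of $f$ are connected. Indeed, suppose that $a\ne b$ and $f(a)=f(b)$. One of the two closed arcs between $a$ and $b$ is sent by infinitely many $g_n$ onto the shorter arc between $g_n(a)$ and $g_n(b)$, and $f$ is constant on that arc.

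Let $Q$ be the class of a point whose fiber contains an arc, and let $A=f^{-1}(Q)$. This is a finite union of connected sets, so $\partial A$ is finite. Each component of $S^1\setminus\partial A$ lies either in $A$ or outside $A$, and at least one lies in $A$. Since $\sim$ is closed and invariant, $x\sim y$ implies $f(x)\sim f(y)$, so $A$ is a union of classes. By Lemma \ref{lem:rainbow}, any two adjacent components contain equivalent points. Hence all the components lie in $A$.
\end{proof}

\begin{cor}\label{cor:finite}
A nontrivial element $g\in\Gamma$ has finitely many fixed points.
\end{cor}

\begin{proof}
Suppose that the fixed point set $\Fix_g$ is nonempty. Then the powers $g^n$ converge pointwise to a map $f$ which is constant on each component of $S^1\setminus\Fix_g$ and is the identity on $\Fix_g$. By Lemma \ref{lem:collapse}, the image of $f$ is finite.
\end{proof}

Here is the second observation.

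\begin{prop}\label{prop:cyclic}
For every $p\in S^1$, the stabilizer $\Gamma_p$ is trivial or infinite cyclic.
\end{prop}

\begin{proof}
Identify $S^1\setminus\{p\}$ with $\RR$, so that $\Gamma_p$ acts by increasing homeomorphisms. For any $r\in\RR$ such that $[r,\infty)$ misses the class of $p$, put
\[
E_i(r)=\{x>r : x\sim_i y \text{ for some } y\le r\},\qquad i=1,2.
\]
These two sets are disjoint, because $E_i(r)$ consists of endpoints of $\Lambda_i$. They are closed in $(r,\infty)$, because $\sim_i$ is closed and no $x>r$ is equivalent to $p$. They are unbounded by Lemma \ref{lem:rainbow}(1).

If $s>r$, then $E_i(r)$ and $E_i(s)$ agree near $+\infty$. For otherwise there would be points $x_n\sim_i y_n$ with $x_n\to+\infty$ and $y_n\in[r,s]$, and in the limit $p$ would be equivalent to a point of $[r,s]$. Now fix $r$ and write $E_i=E_i(r)$. For $g\in\Gamma_p$ we have $gE_i=E_i(g(r))$, so $gE_i$ and $E_i$ agree near $+\infty$.

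Let $T$ be the set of points of $E_1$ which have an immediate successor in $E_1\cup E_2$, and for which that successor lies in $E_2$. If $u\in E_1$, $v\in E_2$ and $u<v$, then the last point of $E_1$ in $[u,v]$ belongs to $T$. Thus $T$ is unbounded. Between any two points of $T$ there is a point of $E_2$, so an accumulation point of $T$ in $(r,\infty)$ would lie in $E_1\cap E_2=\emptyset$. Hence the points of $T$ beyond $r+1$ form a sequence $t_1<t_2<\cdots$ tending to $+\infty$.

For $g\in\Gamma_p$, the sets $gT$ and $T$ agree near $+\infty$. Since $g$ is increasing, there is an integer $\tau(g)$ such that
\[
g(t_n)=t_{n+\tau(g)}\quad\text{for all large } n.
\]
The map $\tau:\Gamma_p\to\ZZ$ is a homomorphism, and it is injective by Corollary \ref{cor:finite}.
\end{proof}

Now let $g$ and $h$ have infinite order and a common periodic point $p$. Each has a nontrivial power in the cyclic group $\Gamma_p$, so $g^m=h^n$ for some nonzero $m,n$. Passing to a nonzero power does not change the set of periodic points, and Theorem \ref{thm:periodic} follows. \qed

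\subsection{Proof of Theorem \ref{thm:tits}}\label{subsec:Tits}

Together, the two observations describe every sequence of distinct elements of $\Gamma$.

\begin{prop}\label{prop:convergence}
Every sequence of distinct elements of $\Gamma$ has a subsequence $(g_n)$ with the following property. There are classes $P$ and $Q$, possibly equal, such that for all open sets $U\supset P$ and $V\supset Q$,
\[
g_n(S^1\setminus U)\subset V\quad\text{for all large } n.
\]
\end{prop}

\begin{proof}
By Helly's theorem we may assume that $g_n\to f$ and $g_n^{-1}\to f'$ pointwise.

Suppose that $f$ is injective. By Lemma \ref{lem:gap} we can choose three vertices $a,b,c$ of a gap of $\Lambda_1$. The triangle spanned by $g_n(a),g_n(b),g_n(c)$ lies in a cell of $\Lambda_1$. These triangles converge to a nondegenerate triangle, so from some index on they have a common point and lie in the same cell. Thus the convergent sequence $g_n(a)$ takes finitely many values, and it is constant for $n\ge N$, say. By Proposition \ref{prop:cyclic} we have $g_n=g_Nh^{k_n}$ for $n\geq N$, where $h\neq 1$ fixes $a$ and the integers $k_n$ are distinct. Along a subsequence $k_n$ tends to $+\infty$ or to $-\infty$, so $f$ is constant on each component of $S^1\setminus\Fix_h$. This is a contradiction.

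Hence $f$ is not injective, and for the same reason neither is $f'$. Let $Q$ and $P$ be the classes which Lemma \ref{lem:collapse} gives for $f$ and $f'$ respectively. If the conclusion fails, then along a further subsequence there are points with $x_n\to x\notin P$ and $g_n(x_n)\to y\notin Q$. Choose closed arcs $I\subset S^1\setminus P$ and $J\subset S^1\setminus Q$ which contain $x$ and $y$ respectively in their interiors, and which satisfy $f(\partial I)\subset Q$ and $f'(\partial J)\subset P$. For large $n$, the set $g_n(\partial I)$ misses $J$ and the set $g_n^{-1}(\partial J)$ misses $I$. So neither of the arcs $g_n(I)$ and $J$ contains an end of the other, and they are therefore disjoint. But both contain $g_n(x_n)$ for large $n$, a contradiction.
\end{proof}

Let $H$ be a subgroup of $\Gamma$. If some $p\in S^1$ has a finite $H$-orbit, then $H\cap\Gamma_p$ has finite index in $H$, and it is cyclic by Proposition \ref{prop:cyclic}.

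Otherwise $H$ is infinite, and every class has infinitely many translates under $H$. Apply Proposition \ref{prop:convergence} to a sequence of distinct elements of $H$ to obtain $(g_n)$, $P$ and $Q$. Choose $a_1,a_2,b_1,b_2\in H$ so that the classes $a_1P$, $a_2P$, $b_1Q$, $b_2Q$ are distinct, hence disjoint. Then choose open sets $U\supset P$ and $V\supset Q$ so small that $a_1U$, $a_2U$, $b_1V$, $b_2V$ are disjoint. For a fixed large $n$, the elements $h_j=b_jg_na_j^{-1}$ of $H$ satisfy
\[
h_j(S^1\setminus a_jU)\subset b_jV,\qquad\text{or equivalently}\qquad h_j^{-1}(S^1\setminus b_jV)\subset a_jU,\qquad j=1,2.
\]
We finish by ping-pong. Since $S^1$ is connected, some point $o$ lies outside the four open sets. By induction on its length, a nonempty reduced word in $h_1,h_2$ sends $o$ into $b_jV$ if its leftmost letter is $h_j$, and into $a_jU$ if its leftmost letter is $h_j^{-1}$. No such word is the identity, so $h_1$ and $h_2$ generate a free group of rank two. This proves Theorem \ref{thm:tits}. \qed

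\subsection{Remarks on the proofs}\label{subsec:remarks}

The proof in \cite{ABS} starts from Baik's classification of elements as M\"obius-like or pseudo-Anosov-like, and from his description of their attracting and repelling polygons \cite[Section 8]{Baik15}. Two elements with a common fixed point are then compared according to their types, and two of the cases need Solodov's theorem. Finally H\"older's theorem makes the stabilizers abelian. Here Lemma \ref{lem:collapse} takes the place of the classification, and the homomorphism $\tau$ takes the place of the case analysis and of both theorems. We never have to decide whether a fixed point is attracting, or whether an element has a periodic point at all.

Several of the ingredients are borrowed. Treating a lamination as a closed equivalence relation is standard; see \cite{Calebook}, and \cite{CalLou} for pairs of such relations. The use of rainbows to exploit distinct endpoints is due to Baik \cite{Baik15}. Limits of leaves under a sequence of group elements appear in the proof of the convergence theorem in \cite{ABS}, and limits of leaves and rectangles are studied in \cite{MSS}. Taking monotone limits of circle homeomorphisms is classical. So is the passage from a convergence property to free subgroups; see \cite{GehringMartin,Tukia94}.

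\section{Convergence group actions on $S^2$}\label{sec:sphere}

An action on $S^2$ is a \emph{convergence group action} if every sequence of distinct elements has a subsequence $(g_n)$ for which there are points $\alpha,\beta\in S^2$ such that $g_n\to\alpha$ uniformly on compact subsets of $S^2\setminus\{\beta\}$, and $g_n^{-1}\to\beta$ uniformly on compact subsets of $S^2\setminus\{\alpha\}$. The sphere in Theorem \ref{thm:sphere} is the one used in \cite{CannonThurston,Baik15,ABS}. Its construction relies on the following result.

\begin{thm}[Moore \cite{Moore25}]
Suppose that $S^2$ is partitioned into connected sets with nonempty connected complements, and that the corresponding equivalence relation is closed. Then the quotient space is homeomorphic to $S^2$.
\end{thm}

Glue two copies of $\DD$ along $S^1$, and put $\sim_1$ on the first and $\sim_2$ on the second. By Lemma \ref{lem:cells} and the assumption of distinct endpoints, the union of these relations is a closed equivalence relation. It partitions the sphere into points, arcs and closed disks, so the quotient is a sphere by Moore's theorem. Each member of the partition meets $S^1$ in a class. We obtain a continuous surjection $\pi:S^1\to S^2$ whose fibers are the classes. It is a quotient map by compactness, so the action of $\Gamma$ descends to an action on $S^2$ by homeomorphisms.

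\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Given a sequence of distinct elements, take $(g_n)$, $P$ and $Q$ from Proposition \ref{prop:convergence}, and put $\alpha=\pi(Q)$ and $\beta=\pi(P)$. Let $W_\alpha$ and $W_\beta$ be any open neighborhoods of $\alpha$ and $\beta$. Taking $U=\pi^{-1}(W_\beta)$ and $V=\pi^{-1}(W_\alpha)$, we find that for all large $n$,
\[
g_n(S^2\setminus W_\beta)\subset W_\alpha,\qquad\text{or equivalently}\qquad g_n^{-1}(S^2\setminus W_\alpha)\subset W_\beta .
\]
This is the convergence property.

Suppose that $g\in\Gamma$ acts trivially on $S^2$. Then $g(x)\sim_i x$ for every endpoint $x$ of $\Lambda_i$. These endpoints are dense and $\sim_i$ is closed, so $g(x)\sim_ix$ for all $x\in S^1$ and for both values of $i$. Since $\{x\}$ is a cell of at least one of the laminations, $g(x)=x$.
\end{proof}

The finiteness of the classes is used throughout. The laminations of a veering pair may have gaps with infinitely many sides, and its automorphism group may then contain $\ZZ^2$ (see \cite{BJK}), so Theorem \ref{thm:tits} does not extend to that setting as stated. In view of \cite{MSS}, Theorem \ref{thm:sphere} may still do so.

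\begin{ques}
Can Lemma \ref{lem:collapse} be adapted to prove the convergence property for the full automorphism group of an arbitrary veering pair?
\end{ques}

\end{document}
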